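\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Fluctuations of the quadratic matching cost on the flat torus:\\
a short proof in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_n$ be the empirical measure of $n$ independent points with the
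uniform law $\mu$ on $\T^d$, where $d\ge5$. Feng recently proved that
$W_2^2(\mu_n,\mu)$ has variance of order $n^{-1-4/d}$ and is
asymptotically normal. We give a short, self-contained proof of this
theorem.

The main step compares the Kantorovich potentials before and after one
point is inserted, by sliding paraboloids and the Brunn--Minkowski
inequality. Together with the Efron--Stein inequality, this comparison
bounds all moments of the potential by induction on $n$. No
linearization, heat-kernel estimate or regularity theory for optimal
transport is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The cost of transporting a probability measure onto an independent sample
drawn from it is a central random quantity in Euclidean matching and in
statistical optimal transport. This paper concerns its fluctuations when
the cost is quadratic and the measure is uniform on the flat torus.

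The mean cost has been studied since \cite{AKT84}. Its leading term was
found in dimension two in \cite{AST19}, following a prediction of
\cite{CLPS14}, and the rescaled mean on a cube converges in higher
dimensions \cite{GT21}. Finer information on the optimal map comes from
the large-scale regularity theory of \cite{GHO21,GH22}, which was recently
extended to other power costs in \cite{GKT26}.

Limit laws are more recent. The central limit theorem of \cite{dBL19}
degenerates when the sample is drawn from the reference measure. For that
case on the torus, Feng and Mordant \cite{FM26} found the limit laws in
dimensions two, three and four, and Feng \cite{Fen26} settled all
dimensions $d\ge5$. Feng differentiates the optimal weights with respect
to the masses and represents the derivative by a random walk on the
transport cells. He then proves exit-time, on-diagonal and off-diagonal
estimates for this walk. These rest on moment bounds for the cell radii,
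which he derives from \cite{GH22}. We know of no other proof.

Here we reprove Feng's theorem. One deterministic comparison of two
potentials replaces the analysis of the walk. The geometric input of this
comparison is a bound on the potential itself, so the estimate closes by
induction and the regularity theory is not needed. The variance lower
bound becomes an independent concavity argument.

Several ideas are borrowed. From \cite{Fen26} we keep the martingale
framework, the use of Efron--Stein for the potential and for the
conditional variance, and the gradual transfer of mass between two points.
Our paraboloids are his corrected squared distances. The lower bound
combines his observation that two close points have separated cell
barycenters with the second Hoeffding projection, which is central in
\cite{FM26}. Bounding contact sets of discrete Monge--Amp\`ere solutions by
Brunn--Minkowski is an idea of Nochetto and Zhang \cite{NZ19}. Sliding
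paraboloids come from \cite{Cab97,Sav07}; for the linearized
Monge--Amp\`ere equation see \cite{CG97,Le18}. Closing a moment bound
through a variance inequality and a Green function estimate is a strategy
from stochastic homogenization \cite{GO11,AL17}.

\subsection{Model and results}

Let $\mu$ be the uniform probability measure on $\T^d=(\R/\Z)^d$, let
$Y_1,\dots,Y_n$ be independent with law $\mu$, and put
\[
W_n:=W_2^2\Bigl(\frac1n\sum_{i=1}^n\delta_{Y_i},\,\mu\Bigr),
\]
where $W_2$ is the Wasserstein distance for the flat metric.

\begin{theorem}[{Feng \cite[Theorem~1.1]{Fen26}}]\label{thm:main}
For every $d\ge5$ there are constants $0<c_d\le C_d<\infty$ with
\[
c_dn^{-1-4/d}\le\Var(W_n)\le C_dn^{-1-4/d}\qquad(n\ge3),
\]
and $(W_n-\E W_n)/\sqrt{\Var(W_n)}\Longrightarrow N(0,1)$ as $n\to\infty$.
\end{theorem}

We use four classical results: Kantorovich duality, the Brunn--Minkowski
inequality, the Efron--Stein inequality, and the martingale central limit
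theorem in the form \eqref{eq:HB}. Efron--Stein
\cite[Theorem~3.1]{BLM13} is used as follows. If $Z$ is a square-integrable
function of independent variables $X_1,\dots,X_n$, and $Z_j$ is a function
of $(X_l)_{l\ne j}$ and possibly of an independent copy of $X_j$, then
\begin{equation}\label{eq:ES}
\Var(Z)\le\sum_{j=1}^n\E(Z-Z_j)^2 .
\end{equation}

\subsection{Proof strategy}

Put $L=n^{1/d}$ and $X_i=LY_i$. We work on $\T_L=(\R/L\Z)^d$, which has
volume $n$, with distance $\rho$ and closed balls $B_t(x)$. For a measure
$\nu$ of mass $n$ let $\Cost(\nu):=\frac12W_2^2(\nu,\mathrm dy)$, and set
\begin{equation}\label{eq:scaling}
F:=\Cost\Bigl(\sum_{i=1}^n\delta_{X_i}\Bigr)=\tfrac12n^{1+2/d}W_n .
\end{equation}
We must show that $F$ has variance of order $n$ and is asymptotically
normal. The argument answers two questions.

\emph{How much does one point change the potential?} Insert a point $q$
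and let $G$ be the resulting change. We expect $G$ to decay like the Green
function $\rho(\cdot,q)^{2-d}$. Touching $G$ from below by paraboloids
shows that its superlevel sets are small. Touching it from above shows
that they are large near any point where $G$ meets a barrier. For a
barrier with the expected decay these two facts are incompatible, so $G$
stays below it.

\emph{Why does the estimate close when $d\ge5$?} The barrier argument
starts at the scale $r$ above which the potential $\phi$ is small compared
with the squared distance to $q$. Thus $r^2$ is comparable to $|\phi|$.
For $d\ge5$ the Green function is square-integrable at infinity, and the
squared $L^2$ norm of the change is at most about $r^3$. Efron--Stein then
gives, roughly, $\E\phi^2\le C\E|\phi|^{3/2}$. The power on the right is
smaller, so $\E\phi^2$ is bounded. Higher moments work in the same way.

Throughout, $d\ge5$ and $n\ge3$, and we fix an exponent
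\[
d/2<\gamma<d-2,
\]
for instance $\gamma=d-9/4$. Constants $c,C$ may depend on $d$, $\gamma$
and the exponents in the statement at hand, but never on $n$.

Section~\ref{sec:cells} bounds contact sets, and Section~\ref{sec:sliding}
proves the deterministic estimate. Section~\ref{sec:replacement} deduces
the moment bounds and the variance upper bound. Section~\ref{sec:clt}
contains the lower bound and the central limit theorem.

\section{Cells, potentials, and contact sets}\label{sec:cells}

\subsection{The dual problem}

A \emph{configuration} is a finitely supported measure $\nu$ of mass $n$
on $\T_L$. Its atoms are called \emph{sites}, and $\nu(x):=\nu(\{x\})$. By
Kantorovich duality and uniqueness of the optimal map
\cite[Theorem~5.10]{Vil09}, \cite{McC01}, there is a unique pair of
continuous \emph{potentials} $(\phi,\psi)$ with $\int\phi\dd y=0$,
\begin{equation}\label{eq:conjugate}
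\psi(x)=\max_{y\in\T_L}\{-\phi(y)-\tfrac12\rho(x,y)^2\},\qquad
\phi(y)=\max_{x\in\T_L}\{-\psi(x)-\tfrac12\rho(x,y)^2\},
\end{equation}
and
\begin{equation}\label{eq:dual}
\Cost(\nu)=-\int\psi\dd\nu,\qquad
\Cost(\tilde\nu)\ge-\int\psi\dd\tilde\nu
\quad\text{for every configuration }\tilde\nu .
\end{equation}
The second maximum in \eqref{eq:conjugate} is attained at a site $T(y)$,
which is unique for almost every $y$, and $T$ pushes Lebesgue measure
forward to $\nu$. By \eqref{eq:conjugate}, $\|\psi\|_\infty\le\|\phi\|_\infty$,
and both potentials have oscillation at most $dL^2/8$.

Extend the potentials periodically to $\R^d$. Then $f=\phi+\frac12|\cdot|^2$
and $g=\psi+\frac12|\cdot|^2$ are Legendre conjugates, and $f(y)$ is the
maximum of $x\cdot y-g(x)$ over the lifted sites $x$. The subdifferentials
$\partial g(x)$ at these sites are the \emph{cells}. They are compact
polytopes tiling $\R^d$, and $|\partial g(x)|=\nu(x)$. For an arbitrary
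$x\in\R^d$, the set $\partial g(x)$ consists of the maximizers of
$y\mapsto x\cdot y-f(y)$. This function is affine on each cell, so
$\partial g(x)$ contains a vertex of a cell. If $x$ is not a lifted site,
then $\partial g(x)$ lies in the null set where $f$ is not differentiable.

Convexity of $f$ gives $2\phi(y)\le\phi(y+z)+\phi(y-z)+|z|^2$. Using this
at $y$ and at $y+z$, we get
$|\phi(y)|\le|\phi(y-z)|+2|\phi(y+z)|+|\phi(y+2z)|+|z|^2$. An average over
$|z|\le s$ yields
\begin{equation}\label{eq:mean-value}
|\phi(y)|\le s^2+C\fint_{|z|\le2s}|\phi(y+z)|\dd z\qquad(s>0).
\end{equation}

\subsection{Contact sets}

The next lemma is a periodic form of the argument in \cite{NZ19}.

\begin{lemma}\label{lem:BM}
Let $\psi_0,\psi_1$ be the potentials of configurations $\nu_0,\nu_1$, and
let $0<\lambda<1$. Let $V_x$ be the set of $a\in\T_L$ for which
$\psi_1-\lambda\psi_0+\frac{1-\lambda}2\rho(\cdot,a)^2$ has a local minimum
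at $x$. If $V_x\ne\varnothing$, then
\[
(1-\lambda)|V_x|^{1/d}\le\nu_1(x)^{1/d}-\lambda\nu_0(x)^{1/d}.
\]
The union of the $V_x$ over all $x$ that are not sites of $\nu_1$ is a null
set.
\end{lemma}

\begin{proof}
Fix a lift of $x$, and lift $a\in V_x$ so that $|x-a|=\rho(x,a)$. Since
$|\cdot-a|\ge\rho(\cdot,a)$, the function
$x'\mapsto g_1(x')-\lambda g_0(x')-(1-\lambda)a\cdot x'$ has a local
minimum at $x$. For $v\in\partial g_0(x)$ it follows that
$g_1(x')-g_1(x)\ge((1-\lambda)a+\lambda v)\cdot(x'-x)$ near $x$, and hence
everywhere by convexity. Thus
\[
(1-\lambda)a+\lambda\,\partial g_0(x)\subset\partial g_1(x).
\]
Apply the Brunn--Minkowski inequality to $\partial g_0(x)$ and the compact
set of all $a\in\R^d$ satisfying this inclusion. This proves the first
claim. If $x$ is not a site of $\nu_1$, take for $v$ a vertex of a cell of
$\nu_0$. Then $(1-\lambda)a+\lambda v$ lies in the null set where $f_1$ is
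not differentiable. There are only countably many vertices, so the second
claim follows.
\end{proof}

\subsection{Inserting a site}

Let $\nu$ be a configuration, let $q$ be a point that is not a site, and
let $0<m\le2$. \emph{Inserting mass $m$ at $q$} produces the configuration
\[
\nu':=\Bigl(1-\frac mn\Bigr)\nu+m\delta_q ,
\]
whose potentials and optimal map we denote by $\phi',\psi',T'$. Define the
response $G$ and the paraboloid with vertex $a$ by
\[
G:=\psi-\psi'-\min(\psi-\psi'),\qquad
P_a:=\psi+\tfrac12\rho(\cdot,a)^2 .
\]
Note that $\min G=0$.

\begin{corollary}\label{cor:contact}
Let $E,S\subset\T_L$ be Borel sets.
\begin{enumerate}
\item[(i)] If $0<\eps<1$ and $G-\eps P_a$ has a local maximum in $S$ for
every $a\in E$, then $|E|\le\nu(S)+2\eps^{-d}\1_{\{q\in S\}}$.
\item[(ii)] If $\eps>0$ and $G+\eps P_a$ has a local minimum in $S$ for
every $a\in\T_L$, then $\nu(S^c)\le2d/\eps$.
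\end{enumerate}
\end{corollary}

\begin{proof}
(i) Use Lemma~\ref{lem:BM} with $\nu_1=\nu'$, $\nu_0=\nu$ and
$\lambda=1-\eps$. At a site $x\ne q$ we have $\nu'(x)\le\nu(x)$, so
$|V_x|\le\nu(x)$. Also $|V_q|\le2\eps^{-d}$. Sum over the sites in $S$.

(ii) Use Lemma~\ref{lem:BM} with $\nu_1=\nu$, $\nu_0=\nu'$ and
$\lambda=1/(1+\eps)$. Since $\nu'(x)^{1/d}\ge(1-2/n)\nu(x)^{1/d}$, we get
$|V_x|\le(1+\frac2{n\eps})^d\nu(x)$. Summing over the sites in $S$ gives
$\nu(S)\ge n(1+\frac2{n\eps})^{-d}\ge n-2d/\eps$.
\end{proof}

\section{Sliding paraboloids}\label{sec:sliding}

This section is deterministic. Its goal is the following estimate for an
insertion, in which only the original potential is assumed to be
controlled.

\begin{proposition}\label{prop:insertion}
For each $0<\delta\le1$ there are $\eta\in(0,\frac14]$ and $r_0\ge1$,
depending only on $d$ and $\delta$, with the following property. Suppose
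that $r\ge r_0$ and
\begin{equation}\label{eq:flat}
|\phi|\le\eta t^2\quad\text{on }B_t(q)\qquad\text{for every }t\ge r .
\end{equation}
Then, with $R=r^{1+\delta}$,
\begin{align}
|\phi'-\phi|+|\psi'-\psi|&\le CR&&\text{on }\T_L,\label{eq:near}\\
|\phi'-\phi|+|\psi'-\psi|&\le C\rho(\cdot,q)^{-\gamma}
&&\text{outside }B_R(q),\label{eq:far}\\
\int_{\T_L}|\phi'-\phi|^2\dd y&\le CR^3.\label{eq:L2}
\end{align}
\end{proposition}

For the proof we fix
\[
N:=2d/\delta,\qquad\kappa:=1/(5N),\qquad\eta:=\kappa^2/512,
\]
and assume \eqref{eq:flat}. If $t\ge r$ and $x\in B_t(q)$, then
$|\phi(y)|\le\eta(t+\rho(x,y))^2\le2\eta t^2+\frac12\rho(x,y)^2$ for all
$y$. Hence \eqref{eq:conjugate} gives $-\phi(x)\le\psi(x)\le2\eta t^2$, and
\begin{equation}\label{eq:flat-psi}
|\psi|\le2\eta t^2\quad\text{on }B_t(q)\qquad\text{for every }t\ge r .
\end{equation}

\subsection{Level sets}

\begin{lemma}\label{lem:level}
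\begin{enumerate}
\item[(a)] We have $\max G\le dL$, and $\nu(G>h)\le d^2L^2/h$ for all $h>0$.
\item[(b)] If $t\ge r$, $M\ge0$ and $G\le M$ on $\{\rho(\cdot,q)\ge t\}$,
then $\nu(G>M+h)\le6dt^2/h$ for all $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $P_a$ has oscillation at most $\omega:=dL^2/4$. So $G\le\eps\omega$
at a global minimizer of $G+\eps P_a$, and Corollary~\ref{cor:contact}(ii)
gives $\nu(G>\eps\omega)\le2d/\eps$. This implies the second claim.
Likewise $G\ge\max G-\eps\omega$ at a global maximizer of $G-\eps P_a$. For
$L>2$, Corollary~\ref{cor:contact}(i) with $\eps=2/L$ gives
\[
\nu(G\ge\max G-\eps\omega)\ge(1-2^{1-d})L^d>dL\ge\nu(G>\eps\omega).
\]
Hence $\max G\le2\eps\omega=dL$. For $L\le2$ we simply have
$\max G\le dL^2/4\le dL$.

(b) Let $x$ be a global minimizer of $G+\eps P_a$. We claim that
$G(x)\le M+3\eps t^2$, and may assume $\rho(x,q)<t$. There is a point
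$x'\in B_t(q)$ with
\[
G(x')\le M,\qquad\rho(x',a)\le\max\{\rho(x,a),2t\}.
\]
Indeed, if $\rho(a,q)\ge t$, take a point where a shortest geodesic from
$x$ to $a$ meets the sphere $\{\rho(\cdot,q)=t\}$. Otherwise take any point
of this sphere, or a zero of $G$ if the sphere is empty, in which case
$B_t(q)=\T_L$. By minimality and \eqref{eq:flat-psi},
\[
G(x)\le G(x')+\eps\bigl(P_a(x')-P_a(x)\bigr)\le M+\eps(4\eta t^2+2t^2).
\]
This proves the claim. Apply Corollary~\ref{cor:contact}(ii) with
$\eps=h/(3t^2)$.
\end{proof}

\subsection{A moving barrier}

For $A\ge1$ define the decreasing functions
\[
w_s(t):=A\bigl(t^{2-d}+s^{N+1}t^{-N}\bigr).
\]
The first term is the Green function. The second dominates near the pole
and decays quickly.

\begin{lemma}\label{lem:barrier}
There is $A=A(d,\delta)$ such that, if $r\ge r_0:=9A/\kappa^2$, then
$G\le w_r(r+\rho(\cdot,q))$ on $\T_L$.
\end{lemma}

\begin{proof}
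Consider the inequality $G\le w_s(s+\rho(\cdot,q))$. If
$A\ge d(1+\sqrt d)^N$, it holds for $s=\max\{r,L\}$, because its right side
is then at least $dL$. Let $s\ge r$ be the smallest number for which it
holds, and suppose that $s>r$. Then $s\le L$, and equality occurs at some
point $x_0$. Put
\[
t:=s+\rho(x_0,q),\qquad H:=G(x_0)=w_s(t),\qquad\text{so that}\qquad
At^{2-d}\le H\le2At .
\]
We estimate $\nu(G>H/2)$ in two ways.

\emph{Upper bound.} On $\{\rho(\cdot,q)\ge2t\}$ we have
$G\le w_s(2t)\le H/4$. Lemma~\ref{lem:level}(b) gives
\begin{equation}\label{eq:upper}
\nu(G>H/2)\le96\,d\,t^2/H\le96\,d\,t^d/A .
\end{equation}

\emph{Lower bound.} Put $b=\kappa t$ and $\eps=4H/b^2$. Then
$\eps\le8A/(\kappa^2t)<1$. On $B_b(x_0)$ we have
\[
G\le w_s((1-\kappa)t)\le(1-\kappa)^{-N}H\le\tfrac54H .
\]
This ball lies in $B_{2t}(q)$, so by \eqref{eq:flat-psi} the oscillation of
$\psi$ on it is at most $16\eta t^2=b^2/32$. For $a\in B_{b/4}(x_0)$, let
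$x$ maximize $G-\eps P_a$ over $B_b(x_0)$. Comparison with $x_0$ gives
\[
G(x)-\frac\eps2\rho(x,a)^2
\ge H-\frac{\eps b^2}{32}-\frac\eps2\Bigl(\frac b4\Bigr)^2=\frac34H .
\]
Thus $G(x)\ge\frac34H$. Also $\frac\eps2\rho(x,a)^2\le\frac12H$, that is,
$\rho(x,a)\le b/2$. So $\rho(x,x_0)<b$, and $x$ is a local maximizer on
$\T_L$. Corollary~\ref{cor:contact}(i) now yields
\begin{equation}\label{eq:lower}
|B_{b/4}(x_0)|\le\nu(G>H/2)+2\eps^{-d}\1_{\{q\in B_b(x_0)\}} .
\end{equation}
If $q\in B_b(x_0)$, then $s\ge(1-\kappa)t$. In that case
$H\ge A(1-\kappa)^{N+1}t\ge At/2$, and so $\eps^{-1}\le t/A$.

Since $s\le L$, we have $b/4\le L/2$. The left side of \eqref{eq:lower} is
therefore $\omega_d(\kappa t/4)^d$, where $\omega_d$ is the volume of the
Euclidean unit ball. Combining \eqref{eq:upper} and \eqref{eq:lower} and
dividing by $t^d$, we find
\[
\omega_d(\kappa/4)^d\le96\,d/A+2/A^d .
\]
This is false once $A$ is large in terms of $d$ and $\delta$. Hence $s=r$.
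\end{proof}

\subsection{Proof of the insertion estimate}

\begin{proof}[Proof of Proposition~\ref{prop:insertion}]
It remains to pass from $G$ to the normalized potentials. Put
\[
u:=\phi'-\phi-\min(\psi-\psi'),\qquad
D(x,y):=\psi(x)+\phi(y)+\tfrac12\rho(x,y)^2 .
\]
By \eqref{eq:conjugate}, $\min_xD(x,y)=0$ and
$u(y)=\max_x\{G(x)-D(x,y)\}$, with the maximum attained at $T'(y)$.
Therefore
\begin{equation}\label{eq:u}
0\le u\le G\circ T' .
\end{equation}
Let $\bar u$ be the average of $u$. As $\phi$ and $\phi'$ have mean zero,
\[
\phi'-\phi=u-\bar u,\qquad\psi-\psi'=G-\bar u .
\]
By \eqref{eq:u}, the bound $\nu'\le\nu+2\delta_q$, and
Lemma~\ref{lem:level}(a),
\[
0\le n\bar u\le\int G\dd\nu'
\le2dL+\int_0^{dL}\min\{n,d^2L^2/h\}\dd h\le CL^2\log(2L).
\]
Hence $\bar u\le CL^{-\gamma}$. Lemma~\ref{lem:barrier} gives
$\max u\le\max G\le2Ar$, and \eqref{eq:near} follows.

Now let $t=\rho(y,q)\ge R$. By the choice of $N$ we have
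$r^{N+1}t^{-N}\le t^{2-d}$, so $G(y)\le w_r(t)\le2At^{2-d}$. For
$x\in B_{t/2}(q)$, \eqref{eq:flat} and \eqref{eq:flat-psi} give
\[
D(x,y)\ge t^2/8-3\eta t^2\ge r^2/16>2Ar\ge G(x).
\]
Since $u(y)\ge0$, this forces $T'(y)\notin B_{t/2}(q)$. Thus
$u(y)\le w_r(t/2)\le Ct^{2-d}$. As $t\le CL$, we also have
$\bar u\le Ct^{-\gamma}$, which proves \eqref{eq:far}.

Finally put $M=2AR^{2-d}$. The decay of $u$ and $d\ge5$ give
$\int\min\{u,M\}^2\dd y\le CR^{4-d}\le C$. By \eqref{eq:u} and
Lemma~\ref{lem:level}(b) with radius $R$,
\[
\int(u-M)_+^2\dd y\le\int(G-M)_+^2\dd\nu'
\le2(\max G)^2+\int_0^{\max G}2h\cdot\frac{6dR^2}h\dd h\le CR^3 .
\]
Since $\int(u-\bar u)^2\le\int u^2$, this proves \eqref{eq:L2}.
\end{proof}

\begin{corollary}\label{cor:global}
For any insertion, with $K=1+\|\phi\|_\infty$,
\[
\|\phi'\|_\infty\le CK,\qquad
|\psi'-\psi|\le CK^{1+\gamma}(1+\rho(\cdot,q))^{-\gamma}.
\]
\end{corollary}

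\begin{proof}
Apply Proposition~\ref{prop:insertion} with $\delta=1$ and
$r=\max\{r_0,\sqrt{K/\eta}\}$, so that $R\le CK$.
\end{proof}

\section{Replacement estimates}\label{sec:replacement}

\subsection{Moments of the potential}\label{sec:moments}

Write $\phi_n$ for the potential of $\sum_{i=1}^n\delta_{X_i}$. By
uniqueness of the potentials it is a stationary random field, and so
$\E\phi_n(0)=0$. For $j\in\{1,2\}$, the potential of
$\frac n{n-j}\sum_{i\le n-j}\delta_{X_i}$ has the law of
\begin{equation}\label{eq:dilation}
\theta^2\phi_{n-j}(\cdot/\theta),\qquad
\theta=\Bigl(\frac n{n-j}\Bigr)^{1/d}\le2 .
\end{equation}

In this subsection and the next, we take
\[
\nu=\frac n{n-1}\sum_{i<n}\delta_{X_i},\qquad q=X_n,\qquad m=1 .
\]
Then $\nu'=\sum_{i\le n}\delta_{X_i}$ and $\phi'=\phi_n$, and $q$ is
independent of $\phi$. Given $\delta$, let $r$ be the smallest number
$\ge r_0$ for which \eqref{eq:flat} holds.

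\begin{lemma}\label{lem:radius}
If $p\ge1$ and $0<\ell<2p$, then
$\E r^\ell\le C\bigl(1+\E|\phi_{n-1}(0)|^p\bigr)^{\ell/(2p)}$.
\end{lemma}

\begin{proof}
If $r>s\ge r_0$, there are $t\in\{s,2s,4s,\dots\}$ and $y\in B_{2t}(q)$
with $|\phi(y)|>\eta t^2$. Use \eqref{eq:mean-value} with
$t\sqrt{\eta/2}$ in place of $s$. It shows that
$\fint_{|z|\le3t}|\phi(q+z)|\dd z\ge ct^2$. By Markov's and Jensen's
inequalities, stationarity and \eqref{eq:dilation}, this event has
probability at most $Ct^{-2p}\E|\phi_{n-1}(0)|^p$. Summing over $t$ gives
$\mathbb P(r>s)\le Cs^{-2p}\E|\phi_{n-1}(0)|^p$. Now integrate the tail.
\end{proof}

\begin{proposition}\label{prop:moments}
For every $p\ge1$, $\sup_n\E|\phi_n(0)|^p<\infty$.
\end{proposition}

\begin{proof}
We show, for $k=1,2,4,\dots$ in turn, that
$\alpha_n:=1+\E\phi_n(0)^{2k}$ is bounded. The mean $\E\phi_n(0)^k$ is zero
for $k=1$, and is bounded by the previous step for $k\ge2$. Thus
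$\alpha_n\le C+\Var(\phi'(0)^k)$. By \eqref{eq:ES}, symmetry in the sample
points, and joint stationarity of $(\phi,\phi')$,
\[
\Var(\phi'(0)^k)\le n\,\E\bigl(\phi'(0)^k-\phi(0)^k\bigr)^2
\le C\,\E\int_{\T_L}\bigl(|\phi|+|\phi'-\phi|\bigr)^{2k-2}
|\phi'-\phi|^2\dd y .
\]
Apply Proposition~\ref{prop:insertion} with $\delta=1/(4k)$. On $B_R(q)$ we
have $|\phi|+|\phi'-\phi|\le CR^2$, so by \eqref{eq:L2} this ball
contributes at most
\[
CR^{4k-4}R^3=Cr^{4k-1/(4k)} .
\]
Outside the ball, \eqref{eq:far} bounds the integrand by
$C(1+|\phi|)^{2k-2}(1+\rho(\cdot,q))^{-2\gamma}$. The last factor has
bounded integral because $2\gamma>d$, and it is independent of $\phi$.
Using Lemma~\ref{lem:radius} with $p=2k$, and then \eqref{eq:dilation} and
H\"older's inequality, we obtain
\[
\alpha_n\le C+C\,\E r^{4k-1/(4k)}+C\,\E(1+|\phi(0)|)^{2k-2}
\le C\alpha_{n-1}^{1-1/(16k^2)}\qquad(n\ge3).
\]
Since $\alpha_2<\infty$ and the exponent is less than one, the sequence
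$(\alpha_n)$ is bounded.
\end{proof}

\subsection{One replacement and the variance upper bound}

\begin{lemma}\label{lem:one}
For each $i$ there is a function $Z_i$ of $(X_l)_{l\ne i}$ with
$\E|F-Z_i|^4\le C$. Consequently $\Var(F)\le Cn$.
\end{lemma}

\begin{proof}
By symmetry take $i=n$. By \eqref{eq:dual}, $F-\Cost(\nu)$ lies between
$-\int\psi\dd(\nu'-\nu)$ and $-\int\psi'\dd(\nu'-\nu)$. Since
$\nu'-\nu=\delta_q-\nu/n$, the first of these equals
$-\psi(q)-\Cost(\nu)/n$. Put $Z_n=(1-1/n)\Cost(\nu)$ and take $\delta=1$.
Then \eqref{eq:flat-psi} and \eqref{eq:near} give
\[
|F-Z_n|\le|\psi(q)|+2\|\psi'-\psi\|_\infty\le Cr^2 .
\]
All moments of $r$ are bounded, by Lemma~\ref{lem:radius} and
Proposition~\ref{prop:moments}. The variance bound follows from
\eqref{eq:ES}.
\end{proof}

\subsection{Two replacements}

For two replacements we can afford to lose a small power of $n$. Fix
$i\ne j$, and write $F(x,z)$ for the cost when $X_i=x$ and $X_j=z$.

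\begin{lemma}\label{lem:two}
There is a function $\Lambda$ of $(X_l)_{l\ne i,j}$, with
$\E\Lambda^4\le C_\eps n^\eps$ for every $\eps>0$, such that for almost all
$x,x',z,z'$,
\begin{align*}
|F(x,z)-F(x',z)|&\le\Lambda,\\
|F(x,z)-F(x',z)-F(x,z')+F(x',z')|
&\le\Lambda\sum_{a\in\{x,x'\}}\sum_{b\in\{z,z'\}}(1+\rho(a,b))^{-\gamma}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\chi=\sum_{l\ne i,j}\delta_{X_l}$, let $\phi$ be the potential of
$\frac n{n-2}\chi$, and put $K=1+\|\phi\|_\infty$. By
\eqref{eq:mean-value} with $s=1/4$, we have $K^p\le C+C\int|\phi|^p\dd y$.
Proposition~\ref{prop:moments} and \eqref{eq:dilation} then give
$\E K^p\le C_pn$ for every $p\ge1$. By H\"older's inequality,
$\Lambda:=CK^{1+\gamma}$ has the required fourth moment.

For $0<s<1$ consider the configurations
\[
\nu_s=\frac n{n-1}\bigl(\chi+s\delta_x+(1-s)\delta_{x'}\bigr),\qquad
\nu_{s,z}=\chi+s\delta_x+(1-s)\delta_{x'}+\delta_z,
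\]
with potentials $\psi_s$ and $\psi_{s,z}$. The first arises from
$\frac n{n-2}\chi$ by two insertions, each of mass at most $n/(n-1)\le2$.
The second arises from the first by inserting unit mass at $z$. Three
applications of Corollary~\ref{cor:global} give
\begin{equation}\label{eq:three}
\|\psi_{s,z}\|_\infty\le CK,\qquad
|\psi_{s,z}-\psi_s|\le CK^{1+\gamma}(1+\rho(\cdot,z))^{-\gamma}.
\end{equation}
By \eqref{eq:dual}, the function $s\mapsto\Cost(\nu_{s,z})$ is convex and
Lipschitz on $[0,1]$, with subgradient $\psi_{s,z}(x')-\psi_{s,z}(x)$.
Hence
\[
F(x,z)-F(x',z)=\int_0^1\bigl(\psi_{s,z}(x')-\psi_{s,z}(x)\bigr)\dd s .
\]
The first claim follows from \eqref{eq:three}. For the second, subtract the
same identity for $z'$, and apply \eqref{eq:three} to both terms of
$\psi_{s,z}-\psi_{s,z'}=(\psi_{s,z}-\psi_s)-(\psi_{s,z'}-\psi_s)$.
\end{proof}

\section{Central limit theorem}\label{sec:clt}

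\subsection{Martingale differences}

Let $\mathcal F_i=\sigma(X_1,\dots,X_i)$, and define
\[
\xi_i:=\E[F\mid\mathcal F_i]-\E[F\mid\mathcal F_{i-1}],\qquad
Q_i:=\E[\xi_i^2\mid\mathcal F_{i-1}],\qquad Q:=\sum_{i=1}^nQ_i .
\]
Replacing $F$ by $F-Z_i$ does not change $\xi_i$, so Lemma~\ref{lem:one}
gives
\begin{equation}\label{eq:fourth}
\E\xi_i^4\le C .
\end{equation}
We use the martingale central limit theorem of Heyde and Brown
\cite{HB70}. For any martingale differences with finite fourth moments and
$\sigma^2=\sum_i\E\xi_i^2>0$, it states that
\begin{equation}\label{eq:HB}
\sup_{t\in\R}\Bigl|\mathbb P\Bigl(\sum_i\xi_i\le\sigma t\Bigr)-\Phi(t)\Bigr|
\le C\Bigl(\frac{\sum_i\E\xi_i^4+\Var(Q)}{\sigma^4}\Bigr)^{1/5},
\end{equation}
where $\Phi$ is the standard normal distribution function and $C$ is
absolute.

\subsection{Concentration of the conditional variance}

\begin{lemma}\label{lem:Q}
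For every $\eps>0$, $\Var(Q)\le C_\eps n^{2+\eps}L^{d-2\gamma}$.
\end{lemma}

\begin{proof}
Fix $j<i$ and let $\mathcal G=\sigma(X_l:l<i,\ l\ne j)$. In the notation of
Lemma~\ref{lem:two}, put
\[
\xi(x,z):=\frac1n\int_{\T_L}\E[F(x,z)-F(x',z)\mid\mathcal G]\dd x',\qquad
\bar\Lambda:=\E[\Lambda\mid\mathcal G].
\]
Then $\xi_i=\xi(X_i,X_j)$ and $Q_i=\frac1n\int\xi(x,X_j)^2\dd x$. Since
$\gamma<d$, we have $\frac1n\int(1+\rho(x,z))^{-\gamma}\dd x\le CL^{-\gamma}$.
So Lemma~\ref{lem:two} gives, almost everywhere,
\[
|\xi(x,z)|\le\bar\Lambda,\qquad
\frac1n\int_{\T_L}|\xi(x,z)-\xi(x,z')|\dd x\le C\bar\Lambda L^{-\gamma}.
\]
Resampling $X_j$ therefore changes $Q_i$ by at most
$C\bar\Lambda^2L^{-\gamma}$. By \eqref{eq:ES},
\[
\Var(Q_i)\le CnL^{-2\gamma}\,\E\Lambda^4\le C_\eps n^\eps L^{d-2\gamma}.
\]
Conclude with $\Var(Q)\le n^2\max_i\Var(Q_i)$.
\end{proof}

\subsection{Variance lower bound by splitting a double site}

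This argument uses none of the preceding estimates.

\begin{lemma}\label{lem:lower}
We have $\Var(F)\ge cn$.
\end{lemma}

\begin{proof}
Write $F(x,z)$ for the cost when $X_1=x$ and $X_2=z$, and put
$h(z):=\E F(z/2,-z/2)$ for $z\in\R^d$. By translation invariance, $h$ is
periodic and $\E[F\mid X_i,X_j]=h(X_i-X_j)$. The differences $X_i-X_j$,
$i<j$, are uniform and pairwise independent. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\Var(F)\ge\binom n2\Var\bigl(h(X_1-X_2)\bigr)
=\frac{n-1}2\int_{\T_L}(h-\E F)^2\dd z .
\end{equation}
It suffices to show that $h$ varies by a fixed amount near the origin.

Fix $X_3,\dots,X_n$ and put $e(z):=F(z/2,-z/2)-F(0,0)-|z|^2/4$. Describe an
allocation by lifts $U_\pm\subset\R^d$ of the unit-volume regions sent to
$\pm z/2$, together with the assignment of the rest of the torus. Measured
with these lifts, its cost is
\[
\frac{|z|^2}4-\frac z2\cdot\Bigl(\int_{U_+}y\dd y-\int_{U_-}y\dd y\Bigr)
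+\text{a term independent of }z .
\]
The optimal cost is the infimum of these expressions, so $e$ is concave.
As $e(0)=0$, we get $e(2z)\le2e(z)$.

At $z=0$ the double site has a cell $U\subset\R^d$ of volume two. For
$z\ne0$, cut $U$ into halves $U_\pm$ along a hyperplane $\{z\cdot y=\beta\}$
and keep the other cells. This competitor shows that
\[
e(z)\le-\frac12\int_U|z\cdot y-\beta|\dd y
\le-\frac18\int_U\int_U|z\cdot(y-y')|\dd y\dd y' .
\]
Since $|U|=2$, the integral $\int_U\int_U|y-y'|\dd y\dd y'$ is bounded
below by a positive constant depending only on $d$. Hence there is
$c_1=c_1(d)\in(0,\frac14]$ with $\fint_{|z|\le\tau}e(z)\dd z\le-c_1\tau$
for all $\tau>0$.

Now $h(2z)-h(z)=\E[e(2z)-e(z)]+\frac34|z|^2\le\E e(z)+\frac34|z|^2$.
Averaging over $|z|\le c_1$ gives
\[
\fint_{|z|\le2c_1}h\dd z-\fint_{|z|\le c_1}h\dd z\le-\frac{c_1^2}4 .
\]
Both balls embed in $\T_L$. By Cauchy--Schwarz,
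$\int_{\T_L}(h-\E F)^2\dd z\ge c$, and \eqref{eq:bessel} completes the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Lemmas~\ref{lem:one} and \ref{lem:lower} give $cn\le\Var(F)\le Cn$. By
\eqref{eq:scaling}, $\Var(W_n)=4n^{-2-4/d}\Var(F)$, which proves the
variance bounds.

The standardized versions of $W_n$ and $F$ coincide. Apply \eqref{eq:HB}
with $\sigma^2=\Var(F)\ge cn$, using \eqref{eq:fourth} and
Lemma~\ref{lem:Q}. We obtain
\[
\sup_{t\in\R}\Bigl|\mathbb P\Bigl(\frac{W_n-\E W_n}{\sqrt{\Var(W_n)}}\le t\Bigr)
-\Phi(t)\Bigr|
\le C_\eps\bigl(n^{-1}+n^{\eps+1-2\gamma/d}\bigr)^{1/5}.
\]
Since $2\gamma>d$, the right side tends to zero when $\eps$ is small
enough.
\end{proof}

\begin{remark}
Taking $\gamma$ close to $d-2$ shows that this Kolmogorov distance is
$O(n^{-\beta})$ for every $\beta<(d-4)/(5d)$.
\end{remark}

\end{document}
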